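\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}_1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\Hb}{\overline{H}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\\}

\title[Orowan's law at positive temperature]{Orowan's law and power-law creep\\ in the Peierls-Nabarro model\\ at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We add thermal noise to the one-dimensional Peierls-Nabarro equation and estimate the plastic strain velocity under a small stress $L$, uniformly in the size of the crystal. At a fixed low temperature $T$ we prove Orowan's law up to logarithmic factors: a density $|p|\ge L$ of dislocations gives the velocity $|p|L$. At zero density the velocity lies between two powers of $L$ with exponents of order $1/T$, which is power-law creep. At high temperature Orowan's law is false. Hence the plastic flow rule undergoes a phase transition.
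\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

According to Orowan's law, a crystal flows at a rate proportional to its density of dislocations times the stress. Monneau and Patrizi \cite{mp2} derived this law from the Peierls-Nabarro equation
$$\p_t u=\I[u]-W'(u)+L\quad\text{in }\R^+\times\R .$$
Here $u$ is the slip, $\I=-(-\Delta)^{1/2}$, $W$ is a periodic misfit potential and $L$ is the applied stress. The solution with $u(0,x)=px$ carries a density $|p|$ of dislocations and grows at a velocity $\Hb(p,L)$. This function is the flow rule obtained by homogenization in \cite{mp1}, and the result of \cite{mp2} is
\begin{equation}\label{or}
\Hb(\delta p_0,\delta L_0)=\big(c_0|p_0|L_0+o(1)\big)\delta^2\quad\text{as }\delta\to0^+ .
\end{equation}
Later work treats other fractional operators \cite{pv}, the direct passage to the continuum equation \cite{ps}, and curved dislocations \cite{pva}.

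All these results concern zero temperature, where a small stress only moves dislocations that are already present. At positive temperature, pairs of opposite dislocations appear spontaneously at all scales, and for small $p$ they far outnumber the imposed ones. It is then not clear that Orowan's law survives. We study this question for the equation
\begin{equation}\label{spn}
\p_t u=\p_{xx}u+\I[u]-W'(u)+L+\sqrt{2T}\,\xi,\qquad u(t,x+N)=u(t,x)+pN.
\end{equation}
Here $T>0$ is the temperature and $\xi$ is space-time white noise on the ring $\R/N\Z$. The length $N$ is always a power of two, and $pN\in\Z$. The term $\p_{xx}u$ comes from a gradient energy in the core, as in \cite{ros}. It makes $u$ continuous, and any positive coefficient in front of it can be scaled to one. By symmetry we take $L\ge0$.

Equation \eqref{spn} has a unique mild solution and satisfies the comparison principle. We define the \emph{strain velocity}
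$$\Hb_N(p,L)=\lim_{t\to\infty}\frac1{Nt}\,\E\int_0^N u(t,x)\,dx .$$
The limit exists and does not depend on the initial data. Indeed, for $u(0,x)=px$ the quantity $1+\E\max_x(u(t,x)-px)$ is subadditive in $t$, and the expected oscillation of $u(t,x)-px$ stays bounded at fixed $N$. We look for estimates that are uniform in $N$.

\subsection{Main results}

We assume
\begin{equation}\label{W}
W\in C^3(\R),\quad W(v+1)=W(v),\quad W=0\text{ on }\Z,\quad W>0\text{ on }\R\setminus\Z .
\end{equation}
The temperature stays fixed while $p$ and $L$ become small. Constants and smallness conditions may depend on $W$ and $T$, but never on $N$, $p$ or $L$.

\begin{thm}[Orowan's law]\label{orowan}
Assume \eqref{W}. There is $T_0=T_0(W)>0$ such that, for $T\le T_0$, $p$ small, $0<L\le|p|$ and all $N\ge4/|p|$,
\begin{equation}\label{main}
\big|\log|p|\big|^{-C}\le\frac{\Hb_N(p,L)}{|p|\,L}\le\big|\log|p|\big|^{C}.
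\end{equation}
The lower bound holds for every $T>0$ and $0<L\le1$. For $T\le T_0$, $\rho=|p|+L$ small and $N\ge4/\rho$, the upper bound holds in the form $\Hb_N(p,L)\le L\rho|\log\rho|^C$.
\end{thm}

\begin{thm}[Creep, and failure of Orowan's law]\label{creep}
Assume \eqref{W}.
\begin{itemize}
\item[(i)] There is $c=c(W)>0$ such that, for $T\le T_0$, $L>0$ small and all $N\ge L^{-1/T}$,
$$L^{1/T}\le\Hb_N(0,L)\le L^{c/T}.$$
\item[(ii)] Let $T>0$, $\eta>0$ and $\gamma_T=\min_{k=1,2,\dots}\big(\frac{k+1}{\pi T}+\frac1k\big)$. For $L>0$ small (depending also on $\eta$), $|p|\le1$ and all $N\ge L^{-2}$,
$$L^{1+\gamma_T+\eta}\le\Hb_N(p,L)\le L .$$
\end{itemize}
\end{thm}

In the scaling of \eqref{or}, with $p_0\neq0$ and $L_0>0$, the velocity is therefore $\delta^{2+o(1)}$ for $T\le T_0$. For $T>6/\pi$ we have $\gamma_T<1$, and the velocity exceeds $\delta^{2}$ by a power of $1/\delta$, even if $p_0=0$. The stress exponent at zero density is of order $1/T$ as $T\to0$ and tends to $1$ as $T\to\infty$.

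We do not remove the logarithms in \eqref{main}, identify the exact creep exponent, or locate the transition. Nor do we prove that $\Hb_N$ converges as $N\to\infty$; the estimates hold for all its limit points.

Earlier work on this transition concerns equilibrium. Kolomeisky and Straley \cite{ks} predicted that dislocation pairs unbind in the Peierls model. For the integer-valued lattice analogue, Fr\"ohlich and Zegarlinski \cite{fz} proved localization at low temperature, and Garban \cite{gar} obtained a Gaussian scaling limit at high temperature. For crystal surfaces, a transition of the mobility was predicted by Chui and Weeks \cite{cw}. We know of no earlier result, uniform in the volume, on the flow rule of the driven equation \eqref{spn}.

Several of our tools are borrowed. Monotone dynamics preserve monotone densities, as in Peres and Winkler \cite{pw}. Our use of a test functional is a nonlinear version of the variational formula for the mobility, see Spohn \cite{sp}. The equilibrium estimate is a multiscale argument in the spirit of \cite{fs,fz}, based on reflection positivity \cite{fils}. The upper bound for creep follows the scheme of restricted ensembles and nucleation and growth of \cite{sch,ds}.

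\subsection{Organization of the article}

Section \ref{s2} explains the ideas and deduces Theorem \ref{orowan} from Propositions \ref{hull} and \ref{test}. Section \ref{s3} contains estimates on the driven state, ending with a comparison with equilibrium. Proposition \ref{test} is proved in Section \ref{s4} and Theorem \ref{creep} in Section \ref{s5}. The appendix (Section \ref{app}) contains the proofs of Proposition \ref{hull} and of Lemmata \ref{reg} and \ref{rigid}.

\section{Ideas and proof of Orowan's law (Theorem \ref{orowan})}\label{s2}

\subsection{Heuristic}

A pair of opposite dislocations at distance $s$ has energy about $\frac1\pi\log s-Ls$. If $s\ll1/L$ the pair closes again and produces no net slip. Pairs cross the barrier $s\simeq1/L$ at a rate $\Gamma\simeq L^{1+1/(\pi T)}$ per unit length. They then separate at a speed of order $L$ until they meet other dislocations. As in \cite{bl,ahns}, this sustains a density $(\Gamma/L)^{1/2}$ of free dislocations, and suggests
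$$\Hb_N(p,L)\approx L\big(|p|+L^{1/(2\pi T)}\big)\quad\text{for }T<\frac1{2\pi}.$$
We do not use this formula. It shows that a proof must tell free dislocations from bound ones, in a steady state which is not explicit.

At zero temperature the steady state is given by an increasing hull function. Its substitute here is an increasing functional $\Phi$ on configurations, whose gradient is the probability current.

\subsection{The two functionals used in the proofs}

Let $\A=-\p_{xx}-\I$, with symbol $k^2+|k|$. The semigroup $e^{-t\A}$ is a convolution with probability measures. Integrals $\int$, products $\langle\cdot,\cdot\rangle$ and gradients $\nabla$ refer to $L^2(0,N)$. Linear parts are discarded in $\A u$ and in $\langle u,\A n\rangle$. For a random periodic function $g$ we set $\|g\|_q=(\frac1N\E\int|g|^q)^{1/q}$.

Let $E_p$ be the space of continuous $u$ such that $u-px$ is $N$-periodic. A functional on $E_p$ is \emph{invariant} if it is unchanged by $u\mapsto u+1$. Let $\mathcal G$ be the measure on $E_p$ under which $u=px+m+\phi$, where $m$ has Lebesgue measure and $\phi$ is the centered Gaussian field with $\int\phi=0$ and covariance $T\A^{-1}$. We set
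$$\mu_p=Z_p^{-1}e^{-\frac1T\int W(u)}\,\mathcal G,\qquad \mu_{p,L}=e^{\frac LT\int u}\mu_p,$$
where $Z_p$ makes $\mu_p$ a probability on $E_p/\Z$. The semigroup $P_t$ of the gradient system \eqref{spn} is reversible for $\mu_{p,L}$, see \cite{dz}. Consequently, if $F\ge0$ and $F(u+1,u'+1)=e^{-LN/T}F(u,u')$, then
\begin{equation}\label{rev}
\int_{E_p/\Z}\E_uF(u,u(t))\,d\mu_{p,L}=\int_{E_p/\Z}\E_uF(u(t),u)\,d\mu_{p,L}.
\end{equation}
Indeed both sides are the mass of the same measure on $(E_p\times E_p)/\Z$.

Start \eqref{spn} from $\mu_p$, and let $\nu$ be the law modulo $1$ of $u(t)$ at a time $t$ uniformly distributed in $[0,t_*]$. Unless otherwise stated, $u$ has law $\nu$. The time $t_*$ is large, depending on all other parameters, and tends to infinity at the end of each proof.

\begin{prop}[Hull functional]\label{hull}
We have $\nu=e^{-\Phi/T}\mu_{p,L}$, where $\Phi-L\int u$ is invariant, of class $C^1$, and bounded together with its gradient. The current $j=\nabla\Phi$ has the following properties.
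\begin{itemize}
\item[(i)] $j\ge0$. In particular $\Phi$ is nondecreasing.
\item[(ii)] The number $v=\|j\|_1$ tends to $\Hb_N(p,L)$ as $t_*\to\infty$, and $\|j\|_2^2\le Lv$.
\item[(iii)] If $\Theta-\int u$ is a smooth bounded invariant function of finitely many averages of $u$, with bounded gradient, then $\frac1N\E\langle j,\nabla\Theta\rangle\to\Hb_N(p,L)$.
\item[(iv)] $\nu$ is translation invariant, and $\Phi(u(\cdot+s))=\Phi(u)+LpNs$.
\end{itemize}
\end{prop}

The second functional measures the slip after bound pairs have been erased. Let $r_0$ be a large power of two, fixed in Lemma \ref{rigid}, and let $r_{m+1}=r_m^2$. A \emph{block of level $m$} is an interval $[ir_m,(i+1)r_m)$. A block of level $m+1$ has $r_m$ children of level $m$. Fix a smooth $\psi$ with
$$\psi(s+1)=\psi(s)+1,\qquad\psi=0\text{ on }[-\tfrac14,\tfrac14],\qquad0\le\psi'\le3 .$$
Let $u_I$ be the average of $u$ on $I$. Set $h_I=\psi(u_I)$ at level $0$, and at higher levels
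$$h_I=\psi(\text{average of $h_J$ over the children $J$ of $I$}).$$
The block $I$ is \emph{decided} if the argument of $\psi$ is at distance less than $1/4$ from $\Z$. Then $h_I\in\Z$. At level $m$ we always have $|h_I-u_I|\le m+1$. We define
$$\Theta_M(u)=r_M\sum_{I\text{ of level }M}h_I ,$$
the sum being over one period. By the chain rule, $\nabla\Theta_M(x)$ is the product of the values of $\psi'$ at the $M+1$ blocks containing $x$. Hence
\begin{equation}\label{grad}
0\le\nabla\Theta_M\le3^{M+1},\quad\text{and }\nabla\Theta_M=0\text{ on every decided block of level }\le M.
\end{equation}

\begin{prop}[Good test functional]\label{test}
Let $T\le T_0$, let $\rho=|p|+L$ be small and $N\ge4/\rho$. If $M$ is the largest integer with $r_M\le1/\rho$, then
$$\|\nabla\Theta_M\|_2^2\le\rho\,|\log\rho|^C .$$
\end{prop}

We shall repeatedly use, for $q\ge2$ and $q'=q/(q-1)$, the inequality
\begin{equation}\label{interp}
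\|g\|_{q'}\le\|g\|_1^{1-2/q}\|g\|_2^{2/q}.
\end{equation}
We also use M.~Riesz's theorem: the Hilbert transform $\mathcal H$, for which $-\I=\mathcal H\p_x$, has norm at most $Cq$ in $L^q$ and in $L^{q'}$ \cite{gra}.

\subsection{Proof of Theorem \ref{orowan}}

\step{Step 1: upper bound}
By the Cauchy-Schwarz inequality and (ii) of Proposition \ref{hull},
$$\tfrac1N\E\langle j,\nabla\Theta_M\rangle\le(Lv)^{1/2}\|\nabla\Theta_M\|_2 .$$
Using (iii) and Proposition \ref{test}, and letting $t_*\to\infty$, we get $\Hb_N\le L\rho|\log\rho|^C$.

\step{Step 2: lower bound}
Let $f=e^{-\Phi/T}$. By (iv) and the translation invariance of \eqref{spn},
$$P_1f(u(\cdot+s))=e^{-LpNs/T}P_1f(u).$$
Run the solutions starting from $u$ and from $u(\cdot+s)$ with the same noise. Their difference $d$ solves a linear equation with a potential bounded by $\|W''\|_\infty$. Thus
$$|d(1)|\le|e^{-\A}d(0)|+C\int_0^1e^{-(1-r)\A}|e^{-r\A}d(0)|\,dr .$$
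After division by $s$, the right-hand side converges as $s\to0^+$ to
$$Y(u)=|\p_xe^{-\A}u|+C\int_0^1e^{-(1-r)\A}|\p_xe^{-r\A}u|\,dr .$$
Since $-T\nabla f=fj$ and $j\ge0$, differentiation at $s=0$ gives
$$L|p|N\,P_1f(u)\le\E_u\big[f(u(1))\langle j(u(1)),Y(u)\rangle\big].$$
We integrate against $\mu_{p,L}$ and apply \eqref{rev} to both sides. This yields
$$L|p|\le\tfrac1N\E\langle j(u(0)),Y(u(1))\rangle,\qquad u(0)\text{ of law }\nu .$$
By Lemma \ref{reg} below, $\|Y(u(1))\|_q\le Cq^C$. By \eqref{interp} and (ii), $\|j\|_{q'}\le v^{1-1/q}L^{1/q}$. Therefore
$$|p|\le Cq^C(v/L)^{1-1/q}.$$
The choice $q=|\log|p||$ gives the lower bound in \eqref{main}.\qed

\section{Preliminary estimates}\label{s3}

The goal of this section is Lemma \ref{entropy}. It says that, after subtraction of a staircase with few steps, the driven state is close to the flat equilibrium $\mu_0$.

\subsection{Preliminary results}

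Fix a smooth even probability density $\chi$ supported in $[-\frac12,\frac12]$. The smoothed back stress is
$$\sigma=\A(\chi*u).$$
It is periodic and $\int\sigma=0$. The next two lemmata are proved in the appendix.

\begin{lem}[Local regularity]\label{reg}
Let $|p|\le1$ and $\p_tu+\A u=F+\sqrt{2T}\xi$, where $|F|\le\|W'\|_\infty+1$ and the law of $u(0)$ has a bounded density with respect to $\mathcal G$. Let $q\ge2$, and let $t$ be uniform in $[0,t_*]$ or in $[1,t_*+1]$. For $t_*$ large, $u=u(t)$ satisfies
$$\big\|\osc_{[\cdot-3,\cdot+3]}u\big\|_q+\|\sigma\|_q+\sup_{0<s\le1}s^{1/4}\|\p_xe^{-s\A}u\|_q\le Cq^C .$$
\end{lem}

\begin{lem}[Rigidity of the equilibrium]\label{rigid}
There are an absolute constant $r_0$ and constants $c_1,T_0\in(0,1)$ depending only on $W$ with the following property. Let $T\le T_0$ and $a=c_1/T$. For $u\in E_0/\Z$, the blocks of length at most $N/4$ can be labelled good or bad so that:
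\begin{itemize}
\item[(i)] good blocks are decided, and adjacent good blocks of the same level have the same value $h_I$;
\item[(ii)] for each set $S$ of blocks of level $m$,
$$\mu_0(\text{all blocks of $S$ are bad})\le r_m^{-a|S|}.$$
\end{itemize}
\end{lem}

We decrease $T_0$ so that $a\ge200$.

For a smooth periodic $n$, set
$$\Delta_n(u)=\langle u,\A n\rangle+\tfrac12\langle n,\A n\rangle+\int\big(W(u+n)-W(u)-Ln\big).$$
The Cameron-Martin formula gives, for invariant $F\ge0$,
\begin{equation}\label{cm}
\E\big[F(u+n)\,e^{-(\Phi(u+n)-\Phi(u)+\Delta_n(u))/T}\big]=\E F(u).
\end{equation}
For $0\le s\le N$, let $n_s$ be the periodization of $\chi*1_{[0,s]}$. It is integer valued outside a set of measure $2$ per period. Its Fourier series gives $\frac12\langle n_s,\A n_s\rangle\le\frac1\pi\log(2+s)+C$. Thus, for $k\in\Z$,
\begin{equation}\label{cost}
\Delta_{kn_s}(u)\le k\int_0^s(\sigma-L)+\frac{k^2}\pi\log(2+s)+C_k .
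\end{equation}

\begin{lem}[One-sided bound on the stress]\label{oneside}
For $0\le L\le1$, integers $k\ge1$, $0\le s\le N$ and $\lambda\ge0$,
$$\E\exp\Big(\frac kT\int_0^s(\sigma-L)\Big)\le C_k(2+s)^{k^2/(\pi T)},\qquad
\E\exp\Big(\lambda\int_0^1\sigma_+\Big)\le e^{C(1+\lambda^2)}.$$
\end{lem}

\begin{proof}
If $n\le0$, then $\Phi(u+n)\le\Phi(u)$, and \eqref{cm} gives $\E e^{-\Delta_n/T}\le1$. The choice $n=-kn_s$ gives the first bound. Taking for $n$ the periodization of $-\lambda T\chi(\cdot-x)$ gives $\E e^{\lambda\sigma(x)}\le e^{C(1+\lambda^2)}$. The second bound follows by Jensen's inequality.
\end{proof}

\subsection{Comparison with the equilibrium}

Let $\rho\ge|p|+L$ be small and $\Lambda=|\log\rho|$. A \emph{staircase} is a function $n=\chi*\sum_in(i)1_{[i,i+1)}$, where the heights $n(i)$ are integers with $N$-periodic increments $d_i=n(i+1)-n(i)$. Let $V(n)=\sum_{i=1}^N|d_i|$. A random staircase is \emph{sparse} if
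$$\E V(n)\le N\rho\Lambda^C\quad\text{and}\quad\E\sum_{i=1}^Nd_i^2\le N\Lambda^C.$$
We have $\A n=-\p_{xx}n+\mathcal H\p_xn$ and $\rho^{-2/\Lambda}=e^2$. Hence \eqref{interp} and Riesz's theorem, with $q=\Lambda$, give
\begin{equation}\label{pair}
\E|\langle g,\A n\rangle|\le N\rho\Lambda^C\quad\text{if $n$ is sparse and }\|g\|_\Lambda\le\Lambda^C .
\end{equation}

\begin{lem}[Staircase]\label{stair}
There is a sparse staircase $n$, depending on $u$ and on an auxiliary random variable, such that $u-n$ is periodic and $b_i=\sup_{|x-i|\le2}|u-n|$ satisfies $(\E b_i^\Lambda)^{1/\Lambda}\le\Lambda^C$ for all $i$.
\end{lem}

\begin{proof}
Set
$$\theta(x)=\sup_{y\le x}\int_y^x(\sigma-2\rho).$$
This function is nonnegative, periodic and Lipschitz, and the supremum is attained with $x-y\le N$. Round $x-y$ down to an integer $i$, and use Lemma \ref{oneside} with $k=1$ and the Cauchy-Schwarz inequality. We get
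$$\E e^{\theta(x)/(2T)}\le C\sum_{i\ge0}(2+i)^{1/(2\pi T)}e^{-\rho i/(2T)}\le\rho^{-C}.$$
Hence $\|\theta\|_\Lambda\le C\Lambda$.

Let $\sigma_1=\sigma-\theta'$. On $\{\theta>0\}$ we have $\sigma_1=2\rho$. Almost everywhere on $\{\theta=0\}$ we have $\sigma_1=\sigma\le2\rho$. Since $\int\sigma_1=0$, this gives $\|\sigma_1\|_1\le4\rho$. Lemma \ref{reg} gives $\|\sigma_1\|_2\le C$.

Write $\chi*u=u_1+u_2$ with $u_2=\p_x\A^{-1}\theta$, so that $\p_xu_1=p+\p_x\A^{-1}\sigma_1$. The operator $\p_x\A^{-1}$ is, up to sign, $\mathcal H$ composed with $(1-\I)^{-1}$, which is a convolution with a probability measure. By Riesz's theorem and \eqref{interp},
$$\|u_2\|_\Lambda\le C\Lambda^2,\qquad\|\p_xu_1\|_1\le C\Lambda\rho .$$
Let $U$ be uniform in $[0,1]$ and independent of $u$, and set $n(i)=\lfloor u_1(i)+U\rfloor$. Then $\E|d_i|=\E|u_1(i+1)-u_1(i)|\le C\Lambda\rho$. Moreover
$$b_i+|d_i|\le C\max_{|l-i|\le3}\big(1+|u_2(l)|+\osc_{[l-3,l+3]}u\big).$$
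Lemma \ref{reg} and the translation invariance of $\nu$ give the remaining bounds.
\end{proof}

\begin{lem}[Comparison with the equilibrium]\label{entropy}
Let $n$ be given by Lemma \ref{stair}. For every bounded invariant functional $X$ on $E_0$,
$$\E X(u-n)\le\log\mu_0(e^X)+N\rho\Lambda^C .$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{entropy}.}

\step{Step 1: a configuration below $u$}
Let $u^0$ have law $\mu_0$ and be independent of $u$. Lemma \ref{stair} applies to $u^0$, with $p=L=0$ and the same $\rho$. Write $u=n+g$ and $u^0=n^0+g^0$, with corresponding bounds $b_i$ and $b_i^0$.

Let $k$ be the staircase with heights $k(i)=\max(H,\lceil b_i+b_i^0\rceil)$. Here $H$ is an integer of size $\Lambda^C$, chosen by Markov's inequality so that $\PP(k(i)\ne H)\le\rho^2$. Then $k$ is sparse, $\|k\|_\Lambda\le\Lambda^C$ and $k\ge|g|+|g^0|$. With $n^*=n-n^0-k$ we obtain
$$u^*:=u^0+n^*=n-k+g^0,\qquad 0\le u-u^*\le2k .$$

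\step{Step 2: changes of measure}
Let $m$ be a deterministic staircase in $E_p$. The density of $\nu$ with respect to the law of $u^0+m$ is
$$D_m(u)=\frac{Z_0}{Z_p}\exp\Big(\frac1T\Big[L\int u-\Phi(u)-K_m(u)\Big]\Big),$$
where
$$K_m(u)=\langle u-m,\A m\rangle+\tfrac12\langle m,\A m\rangle+\int\big(W(u)-W(u-m)\big).$$
The last integral is at most $CV(m)$ in absolute value. By the definition of a density,
$$\E\big[e^{X(u-m)}/D_m(u)\big]=\mu_0(e^X),\qquad\E D_m(u^0+m)=1 .$$
The weights $\pi(m)=\big(\frac{1-\rho}{1+\rho}\big)^N\rho^{V(m)}$ have sum at most one over staircases modulo constants. Multiply the two identities by $\pi(m)$ and sum over $m$. Keep only the term $m=n$ in the first sum and $m=n^*$ in the second, and apply Jensen's inequality. Since $n$ and $n^*$ are sparse,
\begin{align*}
\E X(u-n)&\le\log\mu_0(e^X)+\E\log D_n(u)+N\rho\Lambda^C,\\
\E\log D_{n^*}(u^*)&\le N\rho\Lambda^C .
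\end{align*}

\step{Step 3: conclusion}
Since $\Phi(u^*)\le\Phi(u)$,
$$T\log\frac{D_n(u)}{D_{n^*}(u^*)}\le2L\int k+K_{n^*}(u^*)-K_n(u).$$
We expand the quadratic terms and drop $-\frac12\langle n^0,\A n^0\rangle\le0$. The term $\langle n,\A n\rangle$ cancels, and
$$K_{n^*}(u^*)-K_n(u)\le\langle g^0,\A n^*\rangle-\langle g+k,\A n\rangle+\tfrac12\langle k,\A k\rangle+CV(n)+CV(n^*).$$
By \eqref{pair}, each term has expectation at most $N\rho\Lambda^C$. The same holds for $2L\int k$. Together with Step 2 this proves the lemma.\qed

\section{Proof of Proposition \ref{test}}\label{s4}

Let $\mathcal T_m$ be the set of blocks of level $m$ which are undecided for $u$, together with all their ancestors up to level $M$. That is, $I\in\mathcal T_m$ if neither $I$ nor any of these ancestors is decided. Set
$$e_m=\tfrac1N\,\E|\mathcal T_m|\,\log r_m .$$
By \eqref{grad}, $\|\nabla\Theta_M\|_2^2\le C9^Me_0$. Since $2^M\le C\Lambda$, it is enough to prove $e_0\le\rho\Lambda^C$.

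\step{Step 1: an exponential moment at equilibrium}
Fix $m\le M$. Call $S=(S_m,\dots,S_M)$ a forest if each $S_l$ is a set of blocks of level $l$ and, for $l<M$, their parents belong to $S_{l+1}$. Define on $E_0$
$$X=\max_S\Big(a\log r_m\,\#\{I\in S_m\text{ bad}\}-2\sum_{l=m}^M|S_l|\log r_l\Big).$$
Expanding the product over $I\in S_m$, Lemma \ref{rigid} (ii) gives
$$\mu_0\big(r_m^{a\#\{I\in S_m\text{ bad}\}}\big)\le2^{|S_m|}.$$
So $\mu_0(e^X)$ is at most the total weight of all forests, where a block has weight $2r_m^{-2}$ at level $m$ and $r_l^{-2}$ at level $l>m$. Let $w_l$ be the total weight of the trees rooted at a given block of level $l$. Then $w_m=2r_m^{-2}$ and $w_{l+1}=r_{l+1}^{-2}(1+w_l)^{r_l}$, so $w_l\le1/r_l$ by induction. Since $r_M^2>1/\rho$,
$$\log\mu_0(e^X)\le N/r_M^2\le N\rho .$$

\step{Step 2: induction on the levels}
Let $I\in\mathcal T_m$. If the staircase $n$ is constant on $I$, then $I$ is undecided for $u-n$, and hence bad for $u-n$. At most $2V(n)$ blocks of level $m$ carry a nonconstant $n$. Testing $X(u-n)$ with the forest $(\mathcal T_m,\dots,\mathcal T_M)$, we deduce from Lemma \ref{entropy} that
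$$a\,e_m\le2\sum_{l=m}^Me_l+\rho\Lambda^C .$$
Here we used $\log r_m\le\Lambda$. Since $a\ge4$, this gives $e_m\le\sum_{l>m}e_l+\rho\Lambda^C$. Descending from $m=M$, we obtain $e_0\le2^M\rho\Lambda^C$, as required.\qed

\section{Proof of Theorem \ref{creep}}\label{s5}

The bound $\Hb_N\le L$ follows from $v^2\le\|j\|_2^2\le Lv$. The lower bound in (i) follows from (ii), since $1+\gamma_T\le2+\frac2{\pi T}<\frac1T$ for $T\le T_0$. Two estimates remain.

\subsection{The lower bound in (ii)}

Fix $k\ge1$ and a small $\eta>0$. Let $\Lambda=|\log L|$ and $D_s=\int_0^s(L-\sigma)$, so that $\E D_s=Ls$. By Lemma \ref{reg} with $q=\Lambda$, we can choose $b=\Lambda^C\ge\Lambda^2$ such that $\E(D_1-2b)_+\le L^2$. Let $R$ be the power of two in $[4b/L,8b/L)$.

\step{Step 1: an interval with a large net stress produces current}
Let $\ell\le R$ be a power of two, and let $G$ be the event
$$\Delta_{n_s}(u)\le\beta:=\Big(\frac{k+1}\pi+\frac Tk+3\eta\Big)\Lambda\quad\text{for all }s\in[0,\ell].$$
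By \eqref{cost}, $G$ holds as soon as, for all integers $0\le i<\ell$,
$$-D_i\le\Big(\frac k\pi+\frac Tk+\eta\Big)\Lambda\quad\text{and}\quad\int_i^{i+1}\sigma_+\le\eta\Lambda .$$
Lemma \ref{oneside} and Markov's inequality give $\PP(G^c)\le2\ell L^{1+\eta/(2T)}$ for small $L$.

Let $y_s=e^{-(\Phi(u+n_s)-\Phi(u))/T}$. Then
$$1-y_\ell=\frac1T\int_0^\ell y_s\,\big(\chi*j(u+n_s)\big)(s)\,ds .$$
On $G$ we have $y_s\le e^{\beta/T}y_se^{-\Delta_{n_s}/T}$. Since $j\ge0$, formula \eqref{cm} yields
$$\E[(1-y_\ell)1_G]\le T^{-1}e^{\beta/T}\ell\,v .$$
On $\{D_\ell>b\}$, \eqref{cost} gives $\Delta_{n_\ell}\le-b/2$. So \eqref{cm} also yields $\E[y_\ell1_{\{D_\ell>b\}}]\le e^{-b/(2T)}$. As $y_\ell\le1$, we conclude that
\begin{equation}\label{drop}
\ell^{-1}\PP(D_\ell>b)\le3L^{1+\eta/(2T)}+T^{-1}e^{\beta/T}v .
\end{equation}

\step{Step 2: such intervals are frequent at some scale}
Let $z_\ell=\ell^{-1}\E(D_\ell-2b)_+$. Splitting $[0,2\ell]$ in two halves gives
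$$z_{2\ell}\le\ell^{-1}\E(D_\ell-b)_+\le z_\ell+b\,\ell^{-1}\PP(D_\ell>b).$$
We have $z_1\le L^2$ and $z_R\ge L-2b/R\ge L/2$. Summing over $\ell$ and using \eqref{drop},
$$L/2\le L^2+\Lambda^C\big(L^{1+\eta/(2T)}+e^{\beta/T}v\big).$$
For small $L$ this forces $v\ge L^{1+\frac{k+1}{\pi T}+\frac1k+\frac{4\eta}T}$. Since $k$ and $\eta$ are arbitrary, (ii) follows.\qed

\subsection{The upper bound in (i)}

Let $p=0$. Let $r=r_m$ be the largest scale with $r_m\le L^{-1/2}$, and write $\Theta=\Theta_m$. Then $r^{-a}\le L^{a/4}$. Set
$$\tau=L^{-a/48},\qquad H=\lceil L^{-2}\rceil,$$
and let $\ell$ be the power of two in $(\tau^3/2,\tau^3]$. Note that $4\ell\le N$.

\step{Step 1: a reference process that does not flow}
On the ring of length $4\ell$, let $\tilde\mu$ be the probability proportional to $e^{2L(\int u-\Theta)/T}\mu_0$. Let $\tilde u$ be the stationary reversible process with law $\tilde\mu$ modulo $1$, which solves
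$$\p_t\tilde u+\A\tilde u=-W'(\tilde u)+2L\big(1-\nabla\Theta(\tilde u)\big)+\sqrt{2T}\xi .$$
For small $L$, each block of level $m$ contributes at most $1$ in absolute value to the exponent $2L(\int u-\Theta)/T$. Also $\eta(t):=2L\sup_x\nabla\Theta(\tilde u(t))\le1$.

Consider the event that two given adjacent blocks of level $m$ are not both decided with the same value. By the chessboard estimate \eqref{cb} for $\tilde\mu$ and Lemma \ref{rigid}, its probability is at most $2e^4r^{-a}\le C\tau^{-12}$. Outside all these events, $\nabla\Theta=0$ and all the $h_I$ equal the integer $\Theta/(4\ell)$. Hence $\E\int_0^\tau\eta\le C\tau^{-8}$.

By Lemma \ref{reg} with $q=a$, the oscillation of $\tilde u(t)$ on every unit interval is at most $1/L$, except with probability $C\ell L^a$. Finally, the forward-backward martingale decomposition of a reversible diffusion \cite[Section 5.7]{fot} gives
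$$\E\big|\Theta(\tilde u(\tau))-\Theta(\tilde u(0))\big|^2\le2T\tau\,\tilde\mu\big(\langle\nabla\Theta,\nabla\Theta\rangle\big)\le C9^m\ell\,\tau^{-11}.$$
Let $C_0=\|W''\|_\infty+2\|W'\|_\infty$. After adding a suitable integer to $\tilde u(0)$, we obtain with probability at least $1-C\tau^{-7}$
\begin{equation}\label{ref}
\tilde u(0)\ge0,\qquad\tilde u(\tau)\le2H,\qquad C_0\int_0^\tau\eta\le L/2 .
\end{equation}

\step{Step 2: one time step}
We claim that there is a random variable $Y\ge0$ with $\E[e^Y1_{\{Y>0\}}]\le C\tau^{-3}$ such that every solution of \eqref{spn} satisfies
\begin{equation}\label{onestep}
u(0,x)\le\tau\sqrt{(|x|/\ell-2)_+}\ \text{ on }\R\quad\Longrightarrow\quad\sup_{|x|\le\ell}u(\tau,x)\le2H+1+\tau Y .
\end{equation}
The variable $Y$ depends only on the noise during $[0,\tau]$ and on an independent sample $\tilde u(0)$.

Drive $\tilde u$ with the restriction of the noise to $(-2\ell,2\ell)$, and extend it periodically. Let $Z$ be the supremum, over $t\le\tau$ and $x\in\R$, of the absolute values of the two stochastic convolutions divided by $(1+|x|/\ell)^{1/2}$. These Gaussian fields have variance at most $C\log\tau$ and uniformly H\"older covariances. A union bound over unit boxes gives $\PP(Z>y)\le\tau^Ce^{-y}$.

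The drifts are bounded, so Duhamel's formula gives $u\le(Z+C\tau)(1+|x|/\ell)^{1/2}$ for $t\le\tau$. If \eqref{ref} fails or $Z>\tau$, we take $Y=C(1+Z/\tau)$. Otherwise we take $Y=0$. The required moment bound follows from the Cauchy-Schwarz inequality.

It remains to prove \eqref{onestep} when $Y=0$. Then $d=u-\tilde u$ is at most $C\tau(1+|x|/\ell)^{1/2}$ everywhere. In $(-2\ell,2\ell)$ the noise cancels, $d(0)\le0$, and
\begin{equation}\label{sub}
\p_td+\A d\le C_0\min(|d|,1)-L+\eta(t).
\end{equation}
Let $\Psi$ be smooth and increasing, equal to $e^s$ for $s\le0$ and to $2\sqrt s$ for $s\ge1$. Then $\Psi''$ and $\I[\Psi]$ are bounded. Set
$$w_\pm=(C_1\tau+C_0t)\,\Psi\Big(\frac{L(\pm x-2\ell)}{C_2\tau}+C_0t\Big),\qquad w=w_++w_-+\int_0^t\eta .$$
For $C_1$ large, $w\ge d$ outside $(-2\ell,2\ell)$. For $C_2$ large, $|\A w|\le L/2$. According to the sign of the argument of $\Psi$, we have $\p_tw_\pm\ge C_0w_\pm$ or $\p_tw_\pm\ge C_0$. With \eqref{ref}, this shows that $w$ is a supersolution of \eqref{sub}. Hence $d\le w$ by comparison.

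For $t=\tau$ and $|x|\le\ell$, the arguments of $\Psi$ are at most $C_0\tau-L\tau^2/(2C_2)\le-\tau$. So $w\le1$ there, and \eqref{onestep} follows from \eqref{ref}.

\step{Step 3: iteration}
Let $u(0)=0$ and $M_n(i)=\max_{|x-2i\ell|\le\ell}u(n\tau,x)$. Applying \eqref{onestep} after subtracting an integer, we get
$$M_{n+1}(i)\le\max_{i'}\Big(M_n(i')-\tau\sqrt{(|i-i'|-2)_+}\Big)+3H+\tau Y_{n,i}.$$
The $Y_{n,i}$ are copies of $Y$, and the families $(Y_{n,i})_i$ are independent for different $n$.

Iterating, $M_n(0)$ is bounded by a maximum over paths. On each path keep only the points where $Y_{n,i}>0$. Suppose that two consecutive kept points differ by $k$ in time and by $i$ in space. By subadditivity of the square root, the path pays at least $\tau\sqrt{(|i|-2k)_+}$ between them. Summing over all sequences of kept points,
$$\E\,e^{(M_n(0)-6Hn)/\tau}\le\sum_{l\ge0}\Big(C\tau^{-3}\sum_{k\ge1}\sum_{i\in\Z}e^{-3Hk/\tau-\sqrt{(|i|-2k)_+}}\Big)^l\le2,$$
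because the double sum is at most $C\tau^2$. Hence $\Hb_N(0,L)\le6H/\tau\le L^{a/100}$ for small $L$. This is (i), with $c=c_1/100$.\qed

\section{Appendix}\label{app}

\subsection{Proof of Proposition \ref{hull}}

Let $f_0=e^{-L\int u/T}$ and $f_t=P_tf_0$. By \eqref{rev}, the law of $u(t)$ modulo $1$ is $\nu_t=f_t\mu_{p,L}$. The increment $\int u(t)-\int u(0)$ is a Brownian motion plus a term with bounded derivative. So, for $t\le t_*$, the invariant functional $f_t/f_0$ is bounded above and below.

Let $J_t$ be the solution operator of the equation linearized along $u(\cdot)$. By comparison, $0\le J_t\le e^{Ct}e^{-t\A}$. Differentiating under the expectation,
\begin{equation}\label{df}
-T\nabla f_t(u)=L\,\E_u\big[f_0(u(t))J_t^*1\big].
\end{equation}
Thus $j_t=-T\nabla\log f_t$ satisfies $0\le j_t\le Le^{Ct}$. For $\Theta$ as in (iii), including $\Theta=\int u$, we have
\begin{align}
\E\big[\Theta(u(t_*))-\Theta(u(0))\big]&=\int_0^{t_*}\nu_t\big(\langle j_t,\nabla\Theta\rangle\big)\,dt,\label{fp}\\
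0\le T\,\nu_{t_*}\Big(\log\frac{d\nu_{t_*}}{d\mu_p}\Big)&=\int_0^{t_*}\nu_t\big(\langle j_t,L-j_t\rangle\big)\,dt.\label{ep}
\end{align}
Indeed, the Fourier-Galerkin truncations of \eqref{spn} are finite-dimensional reversible diffusions. For them \eqref{fp} is the Fokker-Planck equation and \eqref{ep} is the entropy identity. The formulas $f_t=P_tf_0$ and \eqref{df} hold for the truncations. They show that $f_t/f_0$ and its $L^2$ gradient converge, with uniform bounds, so both identities pass to the limit.

Define $\Phi$ by $e^{-\Phi/T}=t_*^{-1}\int_0^{t_*}f_t\,dt$. Then $j\,\nu=t_*^{-1}\int_0^{t_*}j_t\,\nu_t\,dt$, which gives (i). Identity \eqref{fp} gives (iii) and the first part of (ii). The second part follows from \eqref{ep} and Jensen's inequality. Finally $f_0(u(\cdot+s))=e^{-LpNs/T}f_0(u)$, and $P_t$ and $\mu_p$ are translation invariant. This gives (iv).\qed

\subsection{Proof of Lemma \ref{reg}}

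Write $u=px+u^I+u^G+u^F$, the three terms coming from the initial data, the noise and $F$. At fixed $N$ and $q$, the contribution of $u^I$ to the norms in the statement decays exponentially in time. It is therefore negligible for $t_*$ large.

The field $u^G$ is Gaussian, with
$$\E|u^G(x)-u^G(y)|^2\le C|x-y|,\qquad\E|\p_xe^{-s\A}u^G|^2\le Cs^{-1/2}.$$
So it satisfies the first and third bounds.

The map $F\mapsto\p_xu^F$ is the space-time Fourier multiplier
$$m(\omega,k)=\frac{ik}{i\omega+k^2+|k|}.$$
The functions $m$, $\omega\p_\omega m$, $k\p_km$ and $\omega k\p_\omega\p_km$ are bounded. By the Marcinkiewicz multiplier theorem and transference \cite{gra}, its norm on $L^q(\R\times\R/N\Z)$ is at most $Cq^C$, uniformly in $N$. Hence $\|\p_xu^F\|_q\le Cq^C$, which gives the first and third bounds for $u^F$.

Finally $\sigma=-\chi''*u+\mathcal H(\chi'*u-p)$. The bound on $\sigma$ follows from the bound on the oscillation and Riesz's theorem.\qed

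\subsection{Proof of Lemma \ref{rigid}}

In this proof the constants do not depend on $T$.

\step{Step 1: reflection positivity}
We use two standard consequences of reflection positivity \cite{fils,bis}. The first is Gaussian domination:
\begin{equation}\label{gd}
\mu_0\big(e^{\langle u,f\rangle}\big)\le e^{\frac T2\langle f,\A^{-1}f\rangle}\quad\text{for bounded $f$ with }\int f=0 .
\end{equation}
For the second, tile the ring by an even number $n$ of equal intervals $J$. Let $A_J$ be the translates of an invariant event which depends only on $u|_J$ and is symmetric under the reflection of $J$. The chessboard estimate is
\begin{equation}\label{cb}
\mu_0\Big(\bigcap_{J\in S}A_J\Big)\le\mu_0\Big(\bigcap_{\text{all }J}A_J\Big)^{|S|/n}.
\end{equation}

To obtain these statements, add $\varepsilon u^2$ to $W$ and discretize $x$. The couplings are then nearest-neighbor plus periodized inverse-square couplings. They are reflection positive for any single-site potential \cite{fils,bis}. Reflection positivity and \eqref{gd} persist when the mesh and then $\varepsilon$ tend to zero, and reflection positivity implies \eqref{cb}. Estimate \eqref{cb} also holds for the measure $\tilde\mu$ of Section \ref{s5} when the tiles are unions of blocks of level $m$, since the extra density is a product of identical symmetric functionals of these blocks.

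\step{Step 2: level $0$}
Let $3I$ be the union of $I$ and its two neighbors. Call a block $I$ of level $0$ good if $|u-n_I|\le1/16$ on $3I$ for some integer $n_I$. Property (i) is clear at this level.

Call a unit interval $J$ rough if $\operatorname{dist}(u,\Z)>1/16$ somewhere on it. If $[u]_J$ is the $C^{1/4}$ seminorm on $J$, a rough interval satisfies $\int_JW(u)+[u]_J^2\ge c$. Adding an independent Gaussian process to $\phi$ gives $\sqrt T$ times a Brownian motion, up to a constant. So by Jensen's inequality and Fernique's theorem, for a small $c'\in(0,1)$,
$$\int_{E_0/\Z}e^{\frac{c'}T\sum_J[u]_J^2}\,d\mathcal G\le C^N .$$
Moreover $\log Z_0\ge-CN-|\log T|$. To see this, apply Jensen's inequality with the trial measure in which $\phi$ has covariance $T(\A+1)^{-1}$ and $m$ is uniform in $[0,\sqrt T]$, and use $W(u)\le Cu^2$.

For small $T$, the probability that all unit intervals are rough is therefore at most $e^{-cN/T}$. Any set $S$ of blocks contains at least $|S|/4$ blocks with disjoint $3I$. If $I$ is bad, then $3I$ contains a rough interval. By \eqref{cb}, all blocks of $S$ are bad with probability at most $(3r_0e^{-c/T})^{|S|/4}$. This is (ii) for $m=0$, once $r_0$ is fixed and $c_1$ and $T_0$ are small.

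\step{Step 3: good blocks of level $m+1$}
Let $K=r_m$, $\beta=1/132$, $l=\lfloor\frac\beta2\log_2K\rfloor$ and $e_J=1_J/|J|$. For a block $I$ of level $m+1$, let $\mathcal F_I$ consist of those of the following functions which are supported in $3I$:
\begin{itemize}
\item $\frac12K^{-1/4}(e_J-e_{J'})$, where $J,J'$ are adjacent blocks of level $m$;
\item $\pm\frac1l\sum_{i=0}^{l-1}\big(e_{y+2^ig[1,2]}-e_{y-2^ig[1,2]}\big)$, where $y$ and $g>0$ are multiples of $r_m$.
\end{itemize}
There are at most $K^3$ of them. We call $I$ good if
\begin{itemize}
\item[(a)] $3I$ contains at most $64$ bad blocks of level $m$;
\item[(b)] $\langle u,f\rangle<1/2$ for all $f\in\mathcal F_I$.
\end{itemize}
We prove (i) by induction, together with the bound
\begin{equation}\label{avg}
|u_I-h_I|\le\frac1{16}+C\sum_{i<m}r_i^{-1/4}\le\frac18\quad\text{for good $I$ of level $m$.}
\end{equation}
The last inequality holds for $r_0$ large.

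Let $I$ be good of level $m+1$. By (a), the good blocks of level $m$ in $3I$ form at most $65$ runs of consecutive blocks. On each run $h_J$ is a constant integer. One of the $66$ intervals $[K^{i\beta},K^{(i+1)\beta})$, $0\le i\le65$, contains no run length. Write it $[s,sK^\beta)$, with $s\le K^{1/2}$, and call a run long if it has at least $sK^\beta$ blocks. At most $129s$ blocks of $3I$ lie outside the long runs; we call them exceptional.

Suppose that two consecutive long runs carry different integers. Take for $y$ the right end of the first one, and $g=129\lceil s\rceil r_m$. For $r_0$ large, the corresponding function of the second type is supported in these two runs. By \eqref{avg}, one of its two signs gives $\langle u,f\rangle\ge3/4$, against (b). So all long runs carry the same integer $n_I$.

By (a) and the functions of the first type, every exceptional block satisfies $|u_J-n_I|\le CK^{1/4}$. Hence it also satisfies $|h_J-n_I|\le CK^{1/4}+m+1$. The exceptional blocks make up a fraction at most $129K^{-1/2}$ of $I$. It follows that $I$ is decided, that $h_I=n_I$, and that \eqref{avg} holds at level $m+1$. Two adjacent good blocks share a block of level $m$ which is exceptional for neither, so they have the same value. This proves (i).

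\step{Step 4: proof of (ii) at level $m+1$}
Let
$$\mathcal D_I(\varphi)=\iint_{3I\times3I}\frac{(\varphi(x)-\varphi(x'))^2}{|x-x'|^2}\,dx\,dx' .$$
For $J=y+2^ig[1,2]$ and $J'=y-2^ig[1,2]$, the square $(\varphi_J-\varphi_{J'})^2$ is at most $C$ times the part of this integral over $J\times J'$. These sets are disjoint for different $i$. The same bound holds for adjacent blocks. By the Cauchy-Schwarz inequality,
$$\langle f,\varphi\rangle^2\le\frac{C}{\log K}\,\mathcal D_I(\varphi)\quad\text{for all }f\in\mathcal F_I .$$

Let $S''$ be a set of blocks with disjoint $3I$. Then $\sum_{I\in S''}\mathcal D_I(\varphi)\le2\pi\langle\varphi,\A\varphi\rangle$. So any $f=\sum_{I\in S''}f_I$ with $f_I\in\mathcal F_I$ satisfies $\langle f,\A^{-1}f\rangle\le C|S''|/\log K$. By \eqref{gd}, all blocks of $S''$ violate (b) with probability at most $K^{(3-c/T)|S''|}$. By the induction hypothesis, they all violate (a) with probability at most $(3K^{1-a})^{64|S''|}$. For $c_1$ and $T_0$ small, independently of $m$, both bounds are at most $K^{-32a|S''|}$.

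Given a nonempty $S$, choose $S'\subset S$ with disjoint $3I$ and $|S'|\ge|S|/4$. If all blocks of $S'$ are bad, at least half of them violate the same condition. This has probability at most
$$2^{|S'|+1}K^{-16a|S'|}\le K^{-8a|S'|}\le K^{-2a|S|}=r_{m+1}^{-a|S|},$$
which completes the induction.\qed

\end{document}
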